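\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\id}{id}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ch}{\widehat{\mathcal{C}}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[A short proof of the projective flat torus theorem]{A short proof of the flat torus theorem in convex projective geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
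In this paper we give a short, self-contained proof of the flat torus theorem of Islam and Zimmer for naive convex co-compact subgroups of $\PGL_d(\Rb)$. The vertices of the invariant simplex are found by iterating a single linear map on a convex cone.
\end{abstract}

\maketitle

\section{Introduction}

By work of Kleiner-Leeb~\cite{KL2006} and Quint~\cite{Q2005}, the only Zariski dense discrete subgroups of a higher rank simple Lie group which act convex co-compactly on its symmetric space are the uniform lattices. Danciger-Gu\'eritaud-Kassel~\cite{DGK2017} obtained a much richer class of groups by using convex sets in real projective space instead.

Recall that an open set $\Omega \subset \Pb(\Rb^d)$ is a \emph{properly convex domain} if it is bounded and convex in some affine chart. Its stabilizer in $\PGL_d(\Rb)$ is denoted by $\Aut(\Omega)$. We will work with the following weak form of convex co-compactness.

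\begin{definition} A \emph{naive convex co-compact triple} $(\Omega,\Cc,\Lambda)$ consists of a properly convex domain $\Omega$, a non-empty convex set $\Cc \subset \Omega$ which is closed in $\Omega$, and an infinite discrete group $\Lambda \leq \Aut(\Omega)$ which preserves $\Cc$ and acts co-compactly on it.
\end{definition}

The flat torus theorem of Gromoll-Wolf~\cite{GW1971} and Lawson-Yau~\cite{LY1972} provides invariant flats for Abelian groups in non-positive curvature. It does not apply here, since the Hilbert metric of $\Omega$ is ${\rm CAT}(0)$ only when $\Omega$ is an ellipsoid~\cite{KS1958}. Nevertheless, Islam and Zimmer proved a version in which flats are replaced by simplices.

\begin{definition} A \emph{simplex} of dimension $k \geq 0$ is a set of the form
\begin{align*}
S(v_0,\dots,v_k) := \left\{ [t_0v_0+\dots+t_kv_k] : t_0,\dots,t_k > 0 \right\} \subset \Pb(\Rb^d),
\end{align*}
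where $v_0,\dots,v_k \in \Rb^d$ are linearly independent. Its \emph{vertices} are $[v_0],\dots,[v_k]$. A simplex $S \subset \Omega$ is \emph{properly embedded} if the inclusion $S \hookrightarrow \Omega$ is proper, or equivalently if $S$ is closed in $\Omega$.
\end{definition}

The purpose of this paper is to give a short proof of their result.

\begin{theorem}[{Islam-Zimmer~\cite[Theorem 1.6]{IZ2021}}]\label{thm:main}(see Section~\ref{sec:proof})
Let $(\Omega,\Cc,\Lambda)$ be a naive convex co-compact triple and let $A$ be a maximal Abelian subgroup of $\Lambda$. Then $\Cc$ contains a properly embedded simplex $S$ such that
\begin{enumerate}
\item $A$ preserves $S$ and fixes all of its vertices,
\item the quotient $A \backslash S$ is compact, and
\item some finite index subgroup of $A$ is isomorphic to $\Zb^{\dim S}$.
\end{enumerate}
\end{theorem}

The only earlier proof that we know of is the one in~\cite{IZ2021}. It has two steps: finding a convex set on which $A$ acts co-compactly, and finding a simplex inside that set. We keep this plan, but carry out both steps by linear algebra in the cone over $\Omega$.

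The main simplification is in the second step. In~\cite{IZ2021} the vertices are found by induction on dimension, using the faces of $\partial\Omega$, degenerating sequences of automorphisms, and a projective center of mass. Here we take $a_1,\dots,a_m \in A$ which span $A$ linearly and iterate the map
\begin{align*}
T = t\id + a_1+\dots+a_m
\end{align*}
on the closed cone over the convex set. The images decrease to a cone $P$ with $TP=P$, and this equation forces $A$ to fix every extreme ray of $P$. Co-compactness guarantees that $P$ still meets the open cone over $\Omega$.

For the first step, Islam and Zimmer consider the points of bounded displacement in the Hilbert metric and control their convex hull by an estimate of Crampon. We bound displacement by linear inequalities instead, which gives a set that is convex from the start. As a result, our proof of Theorem~\ref{thm:main} does not use the Hilbert metric. It also avoids three other ingredients of~\cite{IZ2021}: the Cooper-Long-Tillmann formula for translation lengths, the finite generation of discrete Abelian linear groups, and Selberg's lemma. Apart from elementary facts, the only result we quote is Minkowski's theorem on extreme points.

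Several of the ideas we use come from earlier work. The intersection of the iterated images of a cone is known as the \emph{core} of the map. It was introduced by Pullman~\cite{P1971} and studied by Tam-Schneider~\cite{TS1994}, and the fact that the map permutes the extreme rays of its core is part of that theory. The closest precedent for Lemma~\ref{lem:extreme} is an argument of Monod~\cite{M2017}, who shows that a positive operator $Z$ commuting with a group action preserves every extreme ray of a suitable minimal cone $C'$ by proving that $(\id+Z)C'=C'$. The passage from fixed points to a simplex by a minimal choice is from~\cite[Section 6]{IZ2021}. The counting of conjugates in Proposition~\ref{prop:centralizer} follows Ruane~\cite[Theorem 3.2]{R2001}, as does~\cite[Section 7]{IZ2021}.

\subsection{Outline of the paper} Section~\ref{sec:cones} introduces the cone over $\Omega$ and its order. Section~\ref{sec:abelian} constructs the simplex for a co-compact Abelian action, and Section~\ref{sec:centralizers} constructs convex sets on which centralizers act co-compactly. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. Section~\ref{sec:min}, which is not needed for Theorem~\ref{thm:main}, recovers the theorem of~\cite{IZ2021} on minimal translation sets.

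\section{Convexity and the cone order}\label{sec:cones}

In this section we fix notation and prove a finiteness lemma. Throughout, $\Omega \subset \Pb(\Rb^d)$ is a properly convex domain and $\norm{\cdot}$ is the Euclidean norm.

Choose a linear form $f$ such that $\Omega$ is bounded and convex in the affine chart $\{f=1\}$. Then
\begin{align*}
U := \{ v \in \Rb^d : f(v) > 0 \text{ and } [v] \in \Omega \}
\end{align*}
is an open convex cone, so $U + \overline{U} \subset U$. Since $\Omega$ is bounded in the chart, we can rescale $f$ so that
\begin{align}\label{eq:norm}
\norm{v} \leq f(v) \quad \text{for all } v \in \overline{U}.
\end{align}
We write $v \preceq w$ when $w-v \in \overline{U}$.

Each element of $\Aut(\Omega)$ has a unique linear lift which preserves $U$ and has determinant $\pm 1$. By uniqueness, lifting is a homomorphism, and \emph{we always identify an automorphism with this lift}. In particular, automorphisms preserve the order $\preceq$.

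Given a non-empty closed convex subset $\Cc$ of $\Omega$, let $\Ch$ be the closure in $\Rb^d$ of $\{ v \in U : [v] \in \Cc\}$. This is a closed convex cone in $\overline{U}$, and $\Ch \cap U$ projects onto $\Cc$. Since $\Cc$ is locally compact, a group $G \leq \Aut(\Omega)$ preserving $\Cc$ acts co-compactly on it if and only if
\begin{align}\label{eq:cocompact}
\Ch \cap U = \Rb_{>0} \cdot G \cdot K \quad \text{for some compact set } K \subset \Ch \cap U.
\end{align}

\begin{lemma}\label{lem:finite} Suppose $\Lambda \leq \Aut(\Omega)$ is discrete, $K \subset U$ is compact, and $r>0$. Then only finitely many $g \in \Lambda$ satisfy $gv \preceq rv$ for some $v \in K$.
\end{lemma}

\begin{proof} Pick $\epsilon>0$ such that $v \pm u \in U$ whenever $v \in K$ and $\norm{u} \leq \epsilon$. For such $v$ and $u$, if $gv \preceq rv$, then~\eqref{eq:norm} gives
\begin{align*}
2\norm{gu} \leq \norm{g(v+u)} + \norm{g(v-u)} \leq 2f(gv) \leq 2r \max_K f.
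\end{align*}
So the elements in question lie in a compact set of matrices of determinant $\pm1$. A discrete subgroup meets such a set in finitely many points.
\end{proof}

Finally, let $P \subset \overline{U}$ be a closed convex cone. A non-zero vector $v \in P$ is \emph{extreme} if, whenever $v$ is written as a finite sum of vectors in $P$, every summand lies in $\Rb v$. Minkowski's theorem states that a compact convex subset of $\Rb^d$ is the convex hull of its extreme points~\cite[Corollary 18.5.1]{R1970}. The set $P \cap \{f=1\}$ is compact by~\eqref{eq:norm}, and the positive multiples of its extreme points are extreme vectors. Hence \emph{every non-zero vector in $P$ is a finite sum of extreme vectors}.

\section{Abelian co-compact actions}\label{sec:abelian}

In this section we give a new proof of~\cite[Theorem 6.1]{IZ2021}, in the following form.

\begin{theorem}\label{thm:abelian} Suppose an Abelian group $G \leq \Aut(\Omega)$ preserves a non-empty closed convex subset $\Cc$ of $\Omega$ and acts co-compactly on it. Then $G$ has linearly independent common eigenvectors $v_0,\dots,v_k \in \Ch$ such that the simplex $S=S(v_0,\dots,v_k)$ is contained in $\Cc$ and properly embedded. Moreover, $G$ preserves $S$ and acts co-compactly on it.
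\end{theorem}

To begin the proof, pick $a_1,\dots,a_m \in G$ whose linear span in the finite dimensional space $\End(\Rb^d)$ contains $G$. Then pick $t>0$ such that
\begin{align*}
T := t\id + a_1+\dots+a_m
\end{align*}
is invertible. This map commutes with $G$. Since $U$ and $\Ch$ are $G$-invariant convex cones, we also have $TU \subset U$ and $T\Ch \subset \Ch$. So
\begin{align*}
\Ch \supset T\Ch \supset T^2\Ch \supset \cdots
\end{align*}
are $G$-invariant closed convex cones, and so is
\begin{align*}
P := \bigcap_{n \geq 0} T^n\Ch.
\end{align*}
Since $T$ is injective, $TP = \bigcap_{n \geq 1} T^n \Ch = P$.

\begin{lemma}\label{lem:meets} $P \cap U \neq \emptyset$. \end{lemma}

\begin{proof} Let $K$ be as in~\eqref{eq:cocompact}. The cone $T^n\Ch$ contains $T^nK \subset \Ch \cap U$. As it is invariant under $G$ and under positive scalars, it therefore meets $K$. So the compact sets $K \cap T^n\Ch$ are non-empty and nested, and their intersection $K \cap P$ is non-empty.
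\end{proof}

\begin{lemma}\label{lem:extreme} Every extreme vector $v$ of $P$ is a common eigenvector of $G$. \end{lemma}

\begin{proof} Since $T$ is an invertible linear map and $TP=P$, the vector
\begin{align*}
Tv = tv + a_1v+\dots+a_mv
\end{align*}
is also extreme. The summands belong to $P$, so they all lie on the same line through the origin. Thus $a_jv \in \Rb v$ for every $j$, and by linearity $gv \in \Rb v$ for every $g \in G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}] By the two lemmas and Minkowski's theorem, some finite sum of common eigenvectors of $G$ in $\Ch$ belongs to $U$. Among all such sums, let
\begin{align*}
p = v_0+\dots+v_k \in U
\end{align*}
be one with the fewest terms. The $v_i$ are linearly independent. Otherwise there is a relation $\sum c_iv_i=0$ with $\max c_i=1$, and then $p = \sum (1-c_i)v_i$ is a sum of the same kind with fewer non-zero terms.

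Let $S = S(v_0,\dots,v_k)$. The points of $\overline{S}$ are represented by the non-zero vectors $w=\sum t_iv_i \in \Ch$ with all $t_i \geq 0$. If every $t_i$ is positive, then $w \in (\min t_i)p + \overline{U} \subset U$. If some $t_i$ vanishes, then $w \notin U$ by the minimality of $k$. Hence
\begin{align*}
S = \overline{S} \cap \Omega \subset \Cc,
\end{align*}
and in particular $S$ is properly embedded.

Since $G$ preserves $\overline{U}$, which contains no line, $G$ multiplies each $v_i$ by positive scalars. So $G$ preserves $S$. The action on $S$ is co-compact because $S$ is a closed invariant subset of $\Cc$.
\end{proof}

\section{Centralizers and convex displacement sets}\label{sec:centralizers}

In this section we construct convex sets on which centralizers act co-compactly.

\begin{proposition}\label{prop:centralizer} Suppose $(\Omega,\Cc,\Lambda)$ is a naive convex co-compact triple and $Z$ is the centralizer in $\Lambda$ of a finite set $\{a_1,\dots,a_m\} \subset \Lambda$. For all sufficiently large $r$,
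\begin{align*}
\Cc_r := \left\{ [v] : v \in \Ch \cap U \text{ and } a_jv \preceq rv \text{ for } 1 \leq j \leq m \right\}
\end{align*}
is a non-empty closed convex $Z$-invariant subset of $\Cc$ on which $Z$ acts co-compactly.
\end{proposition}

\begin{proof} Each condition $(r\id - a_j)v \in \overline{U}$ defines a $Z$-invariant closed convex cone. So $\Cc_r$ is closed in $\Cc$, convex, and $Z$-invariant. If we fix $v \in \Ch \cap U$, then for large $r$ all of the vectors $v - r^{-1}a_jv$ lie in the open set $U$, and so $[v] \in \Cc_r$.

Let $K$ be as in~\eqref{eq:cocompact} for the group $\Lambda$, and let $[K]$ be its image in $\Cc$. Then $\Cc_r$ is covered by the sets $\gamma[K]$ with $\gamma$ in
\begin{align*}
E := \{ \gamma \in \Lambda : \gamma[K] \cap \Cc_r \neq \emptyset \}.
\end{align*}
If $\gamma \in E$, then there is some $v \in K$ with $a_j\gamma v \preceq r\gamma v$, that is $\gamma^{-1}a_j\gamma v \preceq rv$, for all $j$. So by Lemma~\ref{lem:finite} the tuple
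\begin{align*}
(\gamma^{-1}a_1\gamma,\dots,\gamma^{-1}a_m\gamma)
\end{align*}
takes finitely many values as $\gamma$ ranges over $E$. If $\gamma$ and $\delta$ give the same tuple, then $\gamma\delta^{-1} \in Z$. Hence $E \subset ZF$ for a finite set $F \subset \Lambda$, and $\Cc_r$ is the union of the $Z$-translates of the compact set $\Cc_r \cap F[K]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Pick $a_1,\dots,a_m \in A$ whose linear span contains $A$. An element of $\Lambda$ which commutes with every $a_j$ commutes with all of $A$, and so belongs to $A$ by maximality. Thus Proposition~\ref{prop:centralizer} applies with $Z=A$, and $A$ acts co-compactly on a non-empty closed convex set $\Cc_r \subset \Cc$. Theorem~\ref{thm:abelian} now gives a properly embedded simplex
\begin{align*}
S = S(v_0,\dots,v_k) \subset \Cc_r \subset \Cc, \qquad v_0,\dots,v_k \in \overline{U},
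\end{align*}
which satisfies (1) and (2).

To prove (3), let $p = v_0+\dots+v_k \in U$ and write $av_i = \chi_i(a)v_i$, where $\chi_i : A \to \Rb_{>0}$ is a homomorphism. The coordinates $\log(t_i/t_0)$ identify $S$ with $\Rb^k$, and in these coordinates $a \in A$ acts as translation by
\begin{align*}
\varphi(a) := \left( \log \frac{\chi_1(a)}{\chi_0(a)},\dots,\log\frac{\chi_k(a)}{\chi_0(a)} \right).
\end{align*}
Suppose $\norm{\varphi(a)} \leq R$. After possibly replacing $a$ by $a^{-1}$ we have $\chi_0(a) \leq 1$. Then $\chi_i(a) \leq e^R$ for all $i$, and so $ap \preceq e^Rp$. By Lemma~\ref{lem:finite}, there are only finitely many such $a$ for each $R$.

Hence the homomorphism $\varphi$ has finite kernel and discrete image. By (2) the image is a lattice in $\Rb^k$, so we can pick $b_1,\dots,b_k \in A$ whose images form a $\Zb$-basis of $\varphi(A)$. Since the $b_i$ commute, $\varphi$ maps the subgroup they generate isomorphically onto $\varphi(A) \cong \Zb^k$. This subgroup has index $|\ker\varphi| < \infty$ in $A$. \qed

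\section{Minimal translation sets}\label{sec:min}

In this section we recover~\cite[Theorem 1.10]{IZ2021}, which is a step in the original proof of Theorem~\ref{thm:main} and becomes a consequence of it here.

For $v,w \in U$ let $\mu(w,v) := \min\{ s>0 : w \preceq sv\}$. The Hilbert metric, normalized as half the logarithm of the cross ratio, is given by Birkhoff's formula~\cite[Theorem 2.1.2]{LN2012}
\begin{align*}
H_\Omega([v],[w]) = \frac{1}{2}\log\big( \mu(w,v)\mu(v,w) \big).
\end{align*}
For $a \in \Aut(\Omega)$, let $\Min(a) \subset \Omega$ be the set where $x \mapsto H_\Omega(x,ax)$ attains its infimum. In~\cite{IZ2021} the co-compactness statement below is made for the convex hull of $\Min_{\Cc}(A)$. The proof here shows that this set is already convex.

\begin{theorem} Let $(\Omega,\Cc,\Lambda)$ be a naive convex co-compact triple and let $A \leq \Lambda$ be Abelian. Then $\Min_{\Cc}(A) := \Cc \cap \bigcap_{a \in A}\Min(a)$ is non-empty and convex, and the centralizer of $A$ in $\Lambda$ acts co-compactly on it.
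\end{theorem}

\begin{proof} Let $v_i$, $\chi_i$, and $p$ be as in Section~\ref{sec:proof}, for a maximal Abelian subgroup containing $A$. For $a \in A$ set $\rho(a) := \max_i \chi_i(a)$, so that $ap \preceq \rho(a)p$.

Suppose $v \in U$ and $av \preceq sv$. Choose $\epsilon>0$ with $\epsilon v_i \preceq v$ for all $i$. Then
\begin{align*}
\epsilon\chi_i(a)^n v_i \preceq a^nv \preceq s^nv
\end{align*}
for all $n \geq 0$. Applying $f$ and letting $n \to \infty$ gives $s \geq \rho(a)$. So $\mu(av,v) \geq \rho(a)$, with equality when $v=p$. Thus the two factors in
\begin{align*}
H_\Omega([v],a[v]) = \frac{1}{2}\log\big( \mu(av,v)\,\mu(a^{-1}v,v) \big)
\end{align*}
attain their minima simultaneously at $p$, and $[v] \in \Min(a)$ exactly when both are minimal. Therefore
\begin{align*}
\Min_{\Cc}(A) = \left\{ [v] : v \in \Ch \cap U \text{ and } av \preceq \rho(a)v \text{ for all } a \in A \right\}.
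\end{align*}
This set contains $[p]$ and is closed, convex, and invariant under the centralizer of $A$. Pick $a_1,\dots,a_m \in A$ whose linear span contains $A$. These elements have the same centralizer as $A$, and $\Min_{\Cc}(A) \subset \Cc_r$ for all $r \geq \max_j \rho(a_j)$. So Proposition~\ref{prop:centralizer} gives co-compactness.
\end{proof}

\begin{thebibliography}{DGK17}

\bibitem[DGK17]{DGK2017}
J.~Danciger, F.~Gu\'eritaud, and F.~Kassel.
\newblock Convex cocompact actions in real projective geometry.
\newblock arXiv:1704.08711, 2017.

\bibitem[GW71]{GW1971}
D.~Gromoll and J.~A. Wolf.
\newblock Some relations between the metric structure and the algebraic structure of the fundamental group in manifolds of nonpositive curvature.
\newblock {\em Bull. Amer. Math. Soc.}, 77:545--552, 1971.

\bibitem[IZ21]{IZ2021}
M.~Islam and A.~Zimmer.
\newblock A flat torus theorem for convex co-compact actions of projective linear groups.
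\newblock {\em J. Lond. Math. Soc. (2)}, 103(2):470--489, 2021. arXiv:1907.03277.

\bibitem[KL06]{KL2006}
B.~Kleiner and B.~Leeb.
\newblock Rigidity of invariant convex sets in symmetric spaces.
\newblock {\em Invent. Math.}, 163:657--676, 2006.

\bibitem[KS58]{KS1958}
P.~Kelly and E.~G. Straus.
\newblock Curvature in Hilbert geometries.
\newblock {\em Pacific J. Math.}, 8:119--125, 1958.

\bibitem[LN12]{LN2012}
B.~Lemmens and R.~Nussbaum.
\newblock {\em Nonlinear Perron-Frobenius theory}.
\newblock Cambridge Tracts in Mathematics 189. Cambridge University Press, 2012.

\bibitem[LY72]{LY1972}
H.~B. Lawson and S.-T. Yau.
\newblock Compact manifolds of nonpositive curvature.
\newblock {\em J. Differential Geometry}, 7:211--228, 1972.

\bibitem[Mon17]{M2017}
N.~Monod.
\newblock Fixed points in convex cones.
\newblock {\em Trans. Amer. Math. Soc. Ser. B}, 4:68--93, 2017. arXiv:1701.05537.

\bibitem[Pul71]{P1971}
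N.~J. Pullman.
\newblock A geometric approach to the theory of nonnegative matrices.
\newblock {\em Linear Algebra Appl.}, 4:297--312, 1971.

\bibitem[Qui05]{Q2005}
J.-F. Quint.
\newblock Groupes convexes cocompacts en rang sup\'erieur.
\newblock {\em Geom. Dedicata}, 113:1--19, 2005.

\bibitem[Roc70]{R1970}
R.~T. Rockafellar.
\newblock {\em Convex analysis}.
\newblock Princeton University Press, 1970.

\bibitem[Rua01]{R2001}
K.~Ruane.
\newblock Dynamics of the action of a ${\rm CAT}(0)$ group on the boundary.
\newblock {\em Geom. Dedicata}, 84:81--99, 2001.

\bibitem[TS94]{TS1994}
B.-S. Tam and H.~Schneider.
\newblock On the core of a cone-preserving map.
\newblock {\em Trans. Amer. Math. Soc.}, 343(2):479--524, 1994.

\end{thebibliography}

\end{document}
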